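\documentclass[11pt,reqno,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,mathtools,booktabs}
\usepackage{hyperref}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\rmR}{\mathrm{R}}
\newcommand{\uR}{\underline{\mathrm{R}}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spn}{span}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Rank and border rank of iterated multiplication]{Rank and border rank of iterated multiplication in associative algebras}
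\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{15A69, 68Q17, 16P10}
\keywords{tensor rank, border rank, structure tensor, multilinear complexity, commutator ideal}

\begin{document}

\begin{abstract}
We study how the complexity of multiplying $k$ elements of a fixed finite-dimensional complex associative algebra grows with $k$. Bl\"aser, Mayer and Shringi (STACS 2023) proved that the rank of this multilinear map is polynomially bounded if the algebra is commutative modulo its radical, and is exponential otherwise. We prove the following. (1) Throughout the polynomial case, the rank is $\Theta(k^m)$, $\Theta(k^m\log k)$ or $\Theta(k^{m+1})$, where $m$ is the exponent of the last nonzero power of the commutator ideal. The vanishing of two explicit ideals decides which case occurs. (2) For every algebra, the border rank is $\Theta(k^m n^k)$, where $n$ is the largest dimension of a simple module and $m$ is defined by a similar ideal. (3) The logarithm does occur: for the exterior algebra on two generators, the border rank is $\Theta(k)$ and the rank is $\Theta(k\log k)$.
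\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The \emph{rank} of a multilinear map is the number of products of linear forms needed to compute it, and its \emph{border rank} is the number needed to approximate it arbitrarily well. Relating these numbers to the structure of an algebra, when the map is its multiplication, is a classical theme of algebraic complexity theory; see \cite{BCS97}.

\subsection*{Iterated multiplication}
Let $\calA$ be a nonzero finite-dimensional unital associative algebra over $\bbC$, with radical $J$. Its $k$-th structure tensor is the multilinear map
\[
T^{(k)}_\calA:\calA^{\times k}\to\calA,\qquad (a_1,\dots,a_k)\mapsto a_1\cdots a_k .
\]
The rank of $T^{(k)}_\calA$ is the least number of product gates in a set-multilinear circuit of depth three for the iterated product. It also governs the size of testers for multilinear forms \cite{Bsh13}. For matrix algebras, it appears in circuit lower bounds \cite{NW97} and in quantum communication complexity \cite{BCZ17}.

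\subsection*{The growth problem}
Bl\"aser, Mayer and Shringi \cite{BMS23} began the study of $\rmR(T^{(k)}_\calA)$ for arbitrary algebras. Extending the theorem of Alder and Strassen \cite{AS81}, they proved
\[
\rmR(T^{(k)}_\calA)\ \geq\ k\dim\calA-(k-1)t,
\]
where $t$ is the number of maximal two-sided ideals. They also proved a dichotomy: the rank is bounded by a polynomial in $k$ when $\calA/J$ is commutative, and it is exponential in $k$ when $\calA/J$ is not.

These results leave the order of growth open. For a fixed algebra the displayed bound is at most linear in $k$. The dichotomy does not give the degree of the polynomial, nor does it say whether the rank is comparable to a power of $k$ at all. The order is known in special cases. For instance, $\bbC[t]/(t^2)$ gives the $W$-tensor, whose rank is linear in $k$ \cite{CCDJW10}, and the algebra of $n\times n$ matrices has rank $\Theta(n^k)$ \cite{NW97}. We know of no earlier general answer for either rank or border rank.

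We determine the order of growth of the rank for all algebras on the polynomial side of the dichotomy, and that of the border rank for all algebras. On the exponential side, our general bounds on the rank differ by a factor of order $k$, and we do not close this gap.

\subsection{Our contributions}
Let $C$ be the ideal of $\calA$ generated by all commutators $[x,y]=xy-yx$.

\begin{enumerate}
\item \textbf{Rank.} Suppose $\calA/J$ is commutative, and let $m$ be maximal with $C^m\neq0$. Then
\[
\rmR(T^{(k)}_\calA)=
\begin{cases}
\Theta(k^{m+1}) & \text{if } C^iJC^{m-i}\neq0\text{ for some } i,\\
\Theta(k^m\log k) & \text{if not, but } C^i[J,J]C^{m-1-i}\neq0\text{ for some } i,\\
\Theta(k^m) & \text{otherwise}
\end{cases}
\]
(Theorem~\ref{thm:rank}). All three cases occur for every $m\geq1$.

\item \textbf{Border rank.} Every algebra satisfies $\uR(T^{(k)}_\calA)=\Theta(k^mn^k)$, for integers $n$ and $m$ defined in Section~\ref{sec:invariants} (Theorem~\ref{thm:border}). If $\calA/J$ is commutative, then $n=1$ and $m$ is as in (1). A single flattening gives the border rank up to a constant factor.

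\item \textbf{A lower bound that gains a logarithm.} The main step is the lower bound in the middle case of (1), proved in Proposition~\ref{prop:log}. To each term of a rank decomposition we attach the proportion of arguments in which it is active. We then show that each of logarithmically many scales requires its own supply of terms.
\end{enumerate}

Several ingredients come from earlier work. The flattening that separates odd and even arguments is due to Nisan and Wigderson \cite{NW97}. Passing from border rank to rank by interpolation is due to Bini \cite{Bin80}, and one interpolation is shared among several tensor factors in \cite{CJZ18}. The use of block triangular matrices to treat products of ideals goes back to Lewin \cite{Lew74}. Summing a sampling inequality over dyadic scales is familiar from lower bounds for linear circuits of depth two \cite{Pud94}. To apply that idea to tensor rank, we combine it with a dimension count for spaces of functions on the terms of a decomposition.

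\section{Preliminaries}\label{sec:prelim}

In this section, we fix notation, treat commutative algebras, and define the invariants $n$ and $m$. All algebras are finite-dimensional, unital and associative over $\bbC$. Implied constants may depend on the algebra, but not on $k$. We write $[N]=\{1,\dots,N\}$.

\subsection{Rank and border rank}
The rank $\rmR(T)$ of a tensor is the least $r$ such that $T$ is a sum of $r$ simple tensors. The border rank $\uR(T)$ is the least $r$ such that $T$ is a limit of tensors of rank at most $r$. Both are subadditive. Neither increases under \emph{restriction}, that is, under applying linear maps to the factors, or when several factors are grouped into one. In particular, the matrix rank of any flattening is a lower bound for both.

For $\lambda\in\calA^*$, let $T^{(k)}_\lambda$ be the multilinear form $\lambda(a_1\cdots a_k)$. It is a restriction of $T^{(k)}_\calA$. Conversely, the rank of $T^{(k)}_\calA$ is at most the sum of the ranks of the $T^{(k)}_\lambda$ over a basis of $\calA^*$, and likewise for border rank. It therefore suffices to work with these forms. If $\calA'$ is a quotient of $\calA$, then $T^{(k)}_{\calA'}$ is a restriction of $T^{(k)}_\calA$.

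\subsection{Commutative algebras}
The next lemma is standard. It combines interpolation \cite{Bin80} with the fact that the structure tensors of a smoothable algebra have minimal border rank in every order; see \cite[Sec.~3.1]{CGZ26}.

\begin{lemma}\label{lem:comm}
If $\calR$ is a commutative algebra, then $\uR(T^{(k)}_\calR)=O(1)$ and $\rmR(T^{(k)}_\calR)=O(k)$.
\end{lemma}

\begin{proof}
The algebra $\calR$ is a product of local algebras. Each of them is a quotient of $\calR_0$ for some $r$ and $N$, where
\[
\calR_\eps=\bbC[t_1,\dots,t_r]/(t_1^N-\eps,\dots,t_r^N-\eps).
\]
In the basis of monomials with all exponents less than $N$, the tensor $T^{(k)}_{\calR_\eps}$ is a polynomial in $\eps$ of degree at most $rk$. For $\eps\neq0$ we have $\calR_\eps\simeq\bbC^{N^r}$, so this tensor has rank at most $N^r$. Letting $\eps\to0$ bounds the border rank at $\eps=0$. Interpolating from $rk+1$ nonzero values of $\eps$ bounds the rank.
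\end{proof}

\subsection{Two invariants of an algebra}\label{sec:invariants}
The quotient $\calA/J$ is a product of matrix algebras. Let $n$ be the largest of their sizes. By the Wedderburn principal theorem, we may regard $\calA/J$ as a subalgebra of $\calA$. Embed $\Mat_n$ diagonally in the product of the factors of size $n$. Let $E_{pq}$ be its matrix units, and set $e=\sum_pE_{pp}$. Then
\[
e\calA e=\Mat_n\otimes\calB,
\]
where $\calB$ is the centralizer of the $E_{pq}$ in $e\calA e$. The algebra $\calB$ is commutative modulo its radical.

Let $I$ be the ideal of $e\calA e$ generated by the commutators of elements of $\calB$ and by $e\calA(1-e)\calA e$. These generators lie in $J$, so $I$ is nilpotent. Define
\[
m=\max\{j\geq0: I^j\neq0\},\qquad\text{where } I^0=e\calA e.
\]
We have $I=\Mat_n\otimes I_0$, where the ideal $I_0$ of $\calB$ is generated by elements $c$ of two types:
\begin{enumerate}
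\item[(a)] $c=[x,y]$ with $x,y\in\calB$;
\item[(b)] $E_{11}c=xy$ with $x\in E_{11}\calA(1-e)$ and $y\in(1-e)\calA E_{11}$.
\end{enumerate}
The algebra $\overline\calB=\calB/I_0$ is commutative. Since $e\calA(1-e)\calA e\subseteq I$, the map
\begin{equation}\label{eq:hom}
\calA\to\Mat_n\otimes\overline\calB,\qquad a\mapsto eae+I
\end{equation}
is an algebra homomorphism. If $\calA/J$ is commutative, then $n=1$, $e=1$ and $I=C$.

\section{Border rank}\label{sec:border}

This section is devoted to the following result.

\begin{theorem}\label{thm:border}
Let $\calA$ be an algebra with invariants $n$ and $m$. Then
\[
\uR(T^{(k)}_\calA)=\Theta(k^mn^k)\qquad\text{and}\qquad \rmR(T^{(k)}_\calA)=O(k^{m+1}n^k).
\]
\end{theorem}

The upper bounds come from a block triangular form of the regular representation. The lower bound comes from an identity matrix inside a flattening.

\begin{proposition}\label{prop:upper}
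We have $\uR(T^{(k)}_\calA)=O(k^mn^k)$ and $\rmR(T^{(k)}_\calA)=O(k^{m+1}n^k)$.
\end{proposition}

\begin{proof}
Set $M_j=\calA I^j\calA$ and $M_j'=M_{j+1}+\calA(1-e)M_j$. This gives a chain of left ideals
\[
\calA\supseteq M_0\supseteq M_0'\supseteq M_1\supseteq\cdots\supseteq M_m\supseteq M_m'\supseteq M_{m+1}=0.
\]
The quotient $M_j/M_j'$ is annihilated by $1-e$. It is also annihilated by $I$, because $I\calA I^j=I(e\calA e)I^j=I^{j+1}$. Hence $\calA$ acts on it through \eqref{eq:hom}. We call these $m+1$ quotients \emph{large}.

The quotients $\calA/M_0$ and $M_j'/M_{j+1}$ are annihilated by $e$; for the latter, use $e\calA(1-e)\calA I^j\subseteq I^{j+1}$. Their composition factors therefore have dimension at most $n-1$. Refine the chain accordingly and call these factors \emph{small}. There are none if $n=1$.

In a basis adapted to the chain, left multiplication by $a\in\calA$ is a block triangular matrix. Since this representation is faithful, it suffices to bound the rank and border rank of each entry of a product of $k$ such matrices. Expand the product by blocks. Each term visits a set $H$ of diagonal blocks in order. It stays in the block $h\in H$ for $\ell_h\geq0$ consecutive arguments, and it uses one argument for each passage between blocks. Thus $\sum_h\ell_h=k-|H|+1$.

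Now expand within the blocks. An entry of a product of $\ell$ matrices in a small block is a sum of at most $(n-1)^\ell$ products of linear forms. In a large block, it is a sum of at most $n^{\ell+1}$ forms
\begin{equation}\label{eq:cloud}
\nu\bigl(\beta_1(a_{i+1})\cdots\beta_\ell(a_{i+\ell})\bigr),
\end{equation}
with linear maps $\beta_j:\calA\to\overline\calB$ and $\nu\in\overline\calB^{\,*}$. So each entry of the term indexed by $(H,(\ell_h))$ is a sum of
\begin{equation}\label{eq:count}
O\Bigl(n^k\prod_{h\in H\text{ small}}\bigl(1-\tfrac1n\bigr)^{\ell_h}\Bigr)
\end{equation}
forms, each of which is a product of linear forms and of at most $m+1$ forms \eqref{eq:cloud}, on disjoint sets of arguments. Such a product is a restriction of the $k$-th structure tensor of the commutative algebra $\overline\calB^{\otimes(m+1)}$. By Lemma~\ref{lem:comm}, it has border rank $O(1)$ and rank $O(k)$.

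There are $O(1)$ sets $H$. Once $H$ and the lengths in the small blocks are fixed, there are $O(k^m)$ choices for the lengths in the large blocks, because their sum is prescribed. The sum of \eqref{eq:count} over the lengths in the small blocks is $O(n^k)$. Both bounds follow.
\end{proof}

\begin{proposition}\label{prop:flattening}
There is $\lambda\in\calA^*$ such that the flattening of $T^{(k)}_\lambda$ between the odd and the even arguments has rank $\Omega(k^mn^k)$.
\end{proposition}

\begin{proof}
Since $I_0^m\neq0$, there are generators $c_1,\dots,c_m$ of type (a) or (b), elements $b_1,\dots,b_m\in\calB$, and $\lambda\in\calA^*$ with
\[
\lambda(E_{11}c_1b_1\cdots c_mb_m)=1.
\]
Let $x_j,y_j$ be the elements defining $c_j$. If $m\geq1$, set $h=\lfloor k/(2m)\rfloor-1$ and divide the first $m(2h+2)$ positions into $m$ segments of length $2h+2$. Number the \emph{places} within each segment from $1$ to $2h+2$. If $m=0$, there are no segments and we set $h=1$.

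Consider pairs $(\alpha,p)$ with $\alpha\in[h]^m$ and $p=(p_0,\dots,p_k)\in[n]^{k+1}$. We require $p_0=p_k=1$, and $p_l=1$ whenever position $l$ is place $2\alpha_j-1$ of segment $j$. There are $h^mn^{k-1-m}$ such pairs.

To each pair we attach a tensor $u_{\alpha,p}$ on the odd positions and a tensor $v_{\alpha,p}$ on the even positions. Start with $E_{p_{l-1}p_l}$ at position $l$, and multiply the last entry of segment $j$ by $b_j$. Then modify each segment $j$ as follows.
\begin{itemize}
\item If $c_j$ has type (a), apply to the odd tensor the difference of two operations: multiplication by $x_j$ at place $2\alpha_j-1$, minus multiplication by $x_j$ at place $2\alpha_j+1$. In the even tensor, multiply the entry at place $2\alpha_j$ by $y_j$.
\item If $c_j$ has type (b), multiply the entry at place $2\alpha_j-1$ by $x_j$ on the right, and the entry at place $2\alpha_j$ by $y_j$ on the left.
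\end{itemize}

Evaluate $T^{(k)}_\lambda$ at $u_{\alpha,p}\otimes v_{\beta,q}$. Suppose $\alpha_j\neq\beta_j$ for some $j$. Then the entry at place $2\alpha_j$ of segment $j$ is a matrix unit. In type (a) this unit commutes with $x_j$, so the two terms of the difference cancel. In type (b) the product vanishes, because $x_je=0$.

If $\alpha=\beta$, then segment $j$ contributes $c_jb_j$. The matrix units multiply to $E_{11}$ if $p=q$, and to zero otherwise. Hence the values form an identity matrix of size $h^mn^{k-1-m}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:border}]
Combine Propositions~\ref{prop:upper} and~\ref{prop:flattening}.
\end{proof}

\section{Rank in the polynomial case}\label{sec:rank}

In this section, $\calA/J$ is commutative. Thus $C\subseteq J$, and $m$ is maximal with $C^m\neq0$, where $C^0=\calA$. Let $[J,J]$ be the span of the commutators of elements of $J$, and set
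\[
K=\sum_{i=0}^mC^iJC^{m-i},\qquad L=\sum_{i=0}^{m-1}C^i[J,J]C^{m-1-i}.
\]
In particular, $K=J$ and $L=0$ when $m=0$. Our main result is the following.

\begin{theorem}\label{thm:rank}
Let $\calA$ be an algebra that is commutative modulo its radical.
\begin{enumerate}
\item If $K\neq0$, then $\rmR(T^{(k)}_\calA)=\Theta(k^{m+1})$.
\item If $K=0$ and $L\neq0$, then $\rmR(T^{(k)}_\calA)=\Theta(k^m\log k)$.
\item If $K=L=0$, then $\rmR(T^{(k)}_\calA)=\Theta(k^m)$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:border} already gives the upper bound in (1) and the lower bound in (3). We prove the other two lower bounds first, and then the other two upper bounds.

\subsection{Two lemmas}
The first lemma converts commutators into a large identity matrix. Write $\Id_r\otimes T$ for the tensor obtained from $T$ by adjoining two new factors that carry the $r\times r$ identity matrix. A \emph{monomial of degree $i$} is an element $b_0c_1b_1\cdots c_ib_i$, where $b_j\in\calA$ and the $c_j$ are commutators. These monomials span $C^i$.

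\begin{lemma}\label{lem:reduction}
Let $w,w'$ be monomials whose degrees sum to $d$. Let $\lambda\in\calA^*$ and $\mu(a)=\lambda(waw')$. If $N=\lfloor k/(2d+2)\rfloor-1$ is positive, then
\[
\rmR(T^{(k)}_\calA)\ \geq\ \rmR\bigl(\Id_{N^d}\otimes T^{(N)}_\mu\bigr).
\]
\end{lemma}

\begin{proof}
Following the order of the expression $waw'$, assign one position to each of its $d+2$ factors $b_j$, a segment of $2N+1$ positions to each commutator, and $N$ positions to $a$. This uses at most $k$ positions. Substitute the $b_j$ at their positions and $1$ at the unused ones.

Consider the segment of a commutator $[x,y]$. For $\alpha\in[N]$, take on its odd places the tensor with $x$ at place $2\alpha-1$ minus the tensor with $x$ at place $2\alpha+1$. For $\beta\in[N]$, take on its even places the tensor with $y$ at place $2\beta$. All other entries are $1$. The product over the segment is then $\delta_{\alpha\beta}[x,y]$.

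Group the odd places of all $d$ segments into one factor and the even places into another. Restricting these two factors to the products of the tensors just described gives $\Id_{N^d}\otimes T^{(N)}_\mu$.
\end{proof}

We will regard the data of a rank decomposition as functions on its set $S$ of terms. Elements of $\bbC^S$ are multiplied pointwise, and we write $\langle u\rangle=\sum_{s\in S}u(s)$. For functions $f_l\in\bbC^S$ and a set $F$ of indices, we write $f_F=\prod_{l\in F}f_l$.

\begin{lemma}\label{lem:pencil}
Let $U\subseteq\bbC^S$ be a subspace, let $f\in\bbC^S$, and set $U^f=\{u\in U:fu=0\}$. If a linear map $\varphi$ on $\bbC^S$ vanishes on $fU$, then
\[
\dim\varphi(U)-\dim\varphi(U^f)\ \leq\ \dim(U+fU)-\dim U.
\]
\end{lemma}

\begin{proof}
Elements of $U^f$ vanish on $\supp f$, while elements of $fU$ vanish off $\supp f$. So the sum $U^f+fU$ is direct, and it has dimension $\dim U$ by rank--nullity. The right side is therefore the codimension of $U^f+fU$ in $U+fU$. The images of these two spaces under $\varphi$ are $\varphi(U^f)$ and $\varphi(U)$.
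\end{proof}

\subsection{A linear factor from the radical}

\begin{proposition}\label{prop:linear}
If $\mu\in\calA^*$ does not vanish on $J$, then $\rmR(\Id_r\otimes T^{(N)}_\mu)\geq r(N-1)$.
\end{proposition}

\begin{proof}
Take $z\in J$ with $\mu(z)\neq0$. Replace $z$ by its highest power on which $\mu$ is nonzero, and rescale. Then $\mu(z)=1$ and $\mu(z^j)=0$ for $j\geq2$.

Consider a decomposition
\begin{equation}\label{eq:decomposition}
\delta_{\alpha\beta}\,\mu(a_1\cdots a_N)=\sum_{s\in S}u_\alpha(s)v_\beta(s)\prod_{l=1}^N\psi_{l,s}(a_l),\qquad \alpha,\beta\in[r],
\end{equation}
with $\psi_{l,s}\in\calA^*$. Restrict all arguments to $\spn(1,z)$ and discard the terms that become zero. Choose $g\in1+\bbC z$ with $\psi_{l,s}(g)\neq0$ for all $l$ and $s$. Set $f_l(s)=\psi_{l,s}(z)/\psi_{l,s}(g)$, and absorb $\prod_l\psi_{l,s}(g)$ into $u_\alpha(s)$. For nonempty $F\subseteq[N]$, substituting $z$ on $F$ and $g$ elsewhere gives
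\begin{equation}\label{eq:W}
\langle u_\alpha v_\beta f_F\rangle=
\begin{cases}\delta_{\alpha\beta}&\text{if }|F|=1,\\0&\text{if }|F|\geq2.\end{cases}
\end{equation}

Let $U_j=\spn\{u_\alpha f_F:\alpha\in[r],\ F\subseteq[j]\}$ and $\varphi(u)=(\langle uv_\beta f_N\rangle)_{\beta\in[r]}$. Fix $0\leq j\leq N-2$ and put $f=f_{j+1}$. By \eqref{eq:W}, the map $\varphi$ sends $U_j$ onto $\bbC^r$ and vanishes on $fU_j$. Also by \eqref{eq:W}, we have $\varphi(u)=(\langle uv_\beta f\rangle)_\beta$ for $u\in U_j$, so $\varphi$ vanishes on $U_j^f$.

Since $U_j+fU_j=U_{j+1}$, Lemma~\ref{lem:pencil} gives $\dim U_{j+1}-\dim U_j\geq r$. Summing over $j$ yields $|S|\geq r(N-1)$.
\end{proof}

\subsection{A logarithmic factor from a commutator}

\begin{proposition}\label{prop:log}
Suppose $\mu\in\calA^*$ vanishes on $JC+CJ$ but not on $[J,J]$. Then, for $N\geq8$,
\[
\rmR(\Id_r\otimes T^{(N)}_\mu)\ \geq\ \frac{rN(\lfloor\log_2N\rfloor-2)}{192}.
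\]
\end{proposition}

\begin{proof}
After normalizing a decomposition, we attach a number $\rho_s\in[0,1]$ to each term. For every scale $q$ we prove an inequality in which the terms with $\rho_s$ of order $1/q$ have the largest weight. We then add these inequalities.

\smallskip
\emph{Step 1: normalization.}
Choose $x,y\in J$ with $\mu([x,y])=1$. Take a decomposition \eqref{eq:decomposition}, restrict all arguments to $\spn(1,x,y)$, and discard the terms that become zero. Choose $g\in1+\spn(x,y)$ on which no $\psi_{l,s}$ vanishes. Adding a generic multiple of $x$ to $y$ leaves $[x,y]$ unchanged, and it ensures that $\psi_{l,s}(y)=0$ implies $\psi_{l,s}(x)=0$. Define
\[
\xi_l(s)=\frac{\psi_{l,s}(x)}{\psi_{l,s}(g)},\qquad \eta_l(s)=\frac{\psi_{l,s}(y)}{\psi_{l,s}(g)},
\]
so that $\supp\xi_l\subseteq\supp\eta_l$. Absorb $\prod_l\psi_{l,s}(g)$ into $u_\alpha(s)$. We say that $s$ is \emph{active} at $l$ if $\eta_l(s)\neq0$, and we let $\rho_s$ be the proportion of $l\in[N]$ at which $s$ is active.

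We claim that, for $i<i'$ and every nonempty $F\subseteq[N]\setminus\{i,i'\}$,
\begin{equation}\label{eq:gap}
\langle u_\alpha v_\beta(\xi_i-\xi_{i'})\eta_F\rangle=
\begin{cases}
\delta_{\alpha\beta}&\text{if }F=\{l\}\text{ with }i<l<i',\\
0&\text{otherwise.}
\end{cases}
\end{equation}
The left side equals $\delta_{\alpha\beta}\,\mu(w_1(xwg-gwx)w_2)$. Here $w_1$, $w$, $w_2$ are the products of the arguments before $i$, between $i$ and $i'$, and after $i'$, where we put $y$ on $F$ and $g$ elsewhere. The element $xwg-gwx$ lies in $C$. If $F$ has an element outside the interval $(i,i')$, then $w_1$ or $w_2$ lies in $J$, and the value is zero.

Otherwise $w\in J$, and the factors $w_1,w_2\in1+J$ may be omitted. Write $g=1+g'$ with $g'\in J$. Then
\[
xwg-gwx=[x,w]+x[w,g']+[x,g']w+g'[x,w],
\]
and the last three terms lie in $JC+CJ$. The Leibniz rule gives $[x,J^2]\subseteq JC+CJ$. Finally, $w\in J^2$ if $|F|\geq2$, and $w\in y+J^2$ if $|F|=1$. This proves \eqref{eq:gap}.

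\smallskip
\emph{Step 2: sampling at one scale.}
Fix an integer $1\leq q\leq N/8$ and put $M=N-4q\geq N/2$. List the elements of $[N]$ in a uniformly random order. Let $X$ consist of the first $2q$ elements and $Y$ of the next $q$. Call the following elements $p_1,\dots,p_q$, and the remaining ones $z_1,\dots,z_M$. Put $P=\{p_1,\dots,p_q\}$.

A \emph{gap} is an interval $(i,i')$ whose endpoints are consecutive elements of $X$ in the usual order of $[N]$. It is \emph{good} if it meets both $Y$ and $P$. Let $G$ be the number of good gaps. Read the elements of $X\cup Y\cup P$ in increasing order. Their labels form a uniformly random word with $2q$ letters $X$, $q$ letters $Y$ and $q$ letters $P$. Each occurrence of $XYPX$ gives a different good gap, so
\begin{equation}\label{eq:good}
\bbE\,G\ \geq\ (4q-3)\,\frac{2q(2q-1)q^2}{4q(4q-1)(4q-2)(4q-3)}=\frac{q^2}{4(4q-1)}\ \geq\ \frac q{16}.
\end{equation}

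For $0\leq j\leq M$ and $0\leq t\leq q$, define
\begin{align*}
W_j&=\spn\bigl\{u_\alpha(\xi_i-\xi_{i'})\eta_F:\ \alpha\in[r],\ (i,i')\text{ a gap},\ F\subseteq\{z_1,\dots,z_j\}\bigr\},\\
W_{j,t}&=\{u\in W_j:\ \eta_{p_1}u=\dots=\eta_{p_t}u=0\}.
\end{align*}
Let $S_t$ be the set of terms that are active at some element of $X$ and at none of $p_1,\dots,p_t$. Because $\supp\xi_i\subseteq\supp\eta_i$, all elements of $W_{j,t}$ are supported on $S_t$. For $t<q$, set
\[
\Delta_{j,t}=\dim(W_{j,t}+\eta_{p_{t+1}}W_{j,t})-\dim W_{j,t}.
\]

\smallskip
\emph{Step 3: a lower bound on the increments.}
We show that, for every ordering and every $j$,
\begin{equation}\label{eq:lowerinc}
\sum_{t=0}^{q-1}\Delta_{j,t}\ \geq\ rG.
\end{equation}
In each good gap $\gamma$, choose an element $l_\gamma\in Y$. Define $\varphi:\bbC^S\to\bbC^{rG}$ by
\[
\varphi(u)=\bigl(\langle uv_\beta\eta_{l_\gamma}\rangle\bigr)_{\beta,\gamma}.
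\]
Applying \eqref{eq:gap} to the spanning vectors of $W_j$ gives three facts.
\begin{itemize}
\item The map $\varphi$ sends $W_j=W_{j,0}$ onto $\bbC^{rG}$; the spanning vectors with $F=\emptyset$ suffice.
\item It vanishes on $\eta_pW_j$ for every $p\in P$.
\item On $W_j$, its coordinate $(\beta,\gamma)$ is unchanged if $l_\gamma$ is replaced by an element of $P\cap\gamma$. Consequently $\varphi(W_{j,q})=0$.
\end{itemize}
Lemma~\ref{lem:pencil}, with $U=W_{j,t}$ and $f=\eta_{p_{t+1}}$, gives
\[
\dim\varphi(W_{j,t})-\dim\varphi(W_{j,t+1})\leq\Delta_{j,t}.
\]
Summing over $t$ proves \eqref{eq:lowerinc}.

\smallskip
\emph{Step 4: an upper bound on the increments.}
Fix $j<M$ and $t<q$. Exchanging $p_{t+1}$ and $z_{j+1}$ in the random list preserves its distribution and does not change $W_{j,t}$. Moreover,
\[
W_{j,t}+\eta_{z_{j+1}}W_{j,t}\subseteq W_{j+1,t}.
\]
Therefore $\bbE\,\Delta_{j,t}\leq\bbE\dim W_{j+1,t}-\bbE\dim W_{j,t}$. The sum over $j$ telescopes, and we obtain
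\begin{equation}\label{eq:upperinc}
\sum_{j=0}^{M-1}\bbE\,\Delta_{j,t}\ \leq\ \bbE\,|S_t|.
\end{equation}

\smallskip
\emph{Step 5: summation over the scales.}
A term $s$ is active at some element of $X$ with probability at most $2q\rho_s$. It is inactive at all of $p_1,\dots,p_t$ with probability at most $(1-\rho_s)^t$. So terms with $\rho_s=0$ never lie in $S_t$, and the other terms satisfy
\[
\sum_{t=0}^{q-1}\Pr(s\in S_t)\ \leq\ \min\{2q^2\rho_s,\ 1/\rho_s\}.
\]
By \eqref{eq:good}, \eqref{eq:lowerinc} and \eqref{eq:upperinc}, we have $Mrq/16\leq\sum_{t<q}\bbE\,|S_t|$. Dividing by $q$ gives
\begin{equation}\label{eq:scale}
\frac{rN}{32}\ \leq\ \sum_{s:\ \rho_s>0}\min\Bigl\{2q\rho_s,\ \frac1{q\rho_s}\Bigr\}.
\end{equation}
Add \eqref{eq:scale} over the $\lfloor\log_2N\rfloor-2$ powers of two with $1\leq q\leq N/8$. For a fixed $s$, the scales with $q\rho_s\leq1$ contribute at most $4$ in total, and the other scales contribute at most $2$. Hence
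\[
\frac{rN}{32}\bigl(\lfloor\log_2N\rfloor-2\bigr)\ \leq\ 6|S|.\qedhere
\]
\end{proof}

\subsection{Upper bounds from path algebras}
Since $\calA/J$ is a product of copies of $\bbC$, the algebra $\calA$ is a quotient of a truncated path algebra $\calP$; see \cite[Ch.~II]{ASS06}. This algebra has a basis formed by the paths of bounded length in a finite quiver, including a trivial path $e_v$ at each vertex $v$. The product of two paths is their concatenation if it exists and is short enough, and is zero otherwise. The radical $J_\calP$ is spanned by the nontrivial paths. It maps onto $J$, and the commutator ideal $C_\calP$ maps onto $C$.

Give each loop of the quiver \emph{weight} $1$ and every other arrow weight $2$. This grades $\calP$. For a path $\gamma$, let $\gamma^*\in\calP^*$ extract the coefficient of $\gamma$.

\begin{lemma}\label{lem:path}
Let $m\geq1$, and let $\gamma$ be a nontrivial path.
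\begin{enumerate}
\item If $\gamma$ has length at most $m$, then $\rmR(T^{(k)}_{\gamma^*})=O(k^m)$.
\item If $\gamma$ has weight at most $2m$, then $\rmR(T^{(k)}_{\gamma^*})=O(k^m\log k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{eq:path}
\gamma^*(a_1\cdots a_k)=\sum_{\gamma=\gamma_1\cdots\gamma_s}\ \sum_{i_1<\dots<i_s}\ \prod_{j=1}^s\gamma_j^*(a_{i_j})\prod_{l\notin\{i_1,\dots,i_s\}}e_{v(l)}^*(a_l).
\end{equation}
The outer sum runs over the $O(1)$ factorizations into nontrivial paths, and $v(l)$ is the vertex reached after the factors placed before position $l$. In case (1) we have $s\leq m$, which proves the bound.

For (2), fix a factorization. Suppose that $w$ of its factors have distinct endpoints and that the other $q$ are closed paths. A factor of the first kind has weight at least $2$, so $2w+q\leq2m$. Fix the positions of these $w$ factors, in one of at most $k^w$ ways. This determines all the vertices $v(l)$. If $q=0$, one simple tensor remains and we are done. Otherwise, it remains to sum over the positions $l_1<\dots<l_q$ of the closed factors $\gamma'_1,\dots,\gamma'_q$, where each $l_j$ is confined to a prescribed interval.

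Embed $[k]$ in $[2^h]$ with $2^h<2k$. Given an increasing tuple $(l_1,\dots,l_q)$, let $D_j$ be the largest dyadic subinterval of $[2^h]$ that contains $l_j$ and no other point of the tuple. The $D_j$ are pairwise disjoint. Unless $q=1$, the parent of each $D_j$ contains some other $D_{j'}$. It follows that the tuples with given $D_1,\dots,D_q$ are exactly the elements of the box $D_1\times\dots\times D_q$. These boxes partition the increasing tuples.

Intersecting a box with the prescribed intervals gives a smaller box $D_1'\times\dots\times D_q'$. Its contribution to \eqref{eq:path} is a product of linear forms in the arguments outside the $D_j'$, times the coefficient of $t_1\cdots t_q$ in
\[
\prod_{j=1}^q\prod_{l\in D_j'}\bigl(e_{v(l)}^*(a_l)+t_j(\gamma_j')^*(a_l)\bigr).
\]
By Lemma~\ref{lem:comm} for $\bbC[t_1,\dots,t_q]/(t_1^2,\dots,t_q^2)$, this contribution has rank $O(\sum_j|D_j|)$.

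We now count the boxes. Call two of the $D_j$ a \emph{pair} if they are the two halves of a dyadic interval, and call the remaining ones \emph{single}. Suppose there are $c$ pairs and $u=q-2c$ single intervals.

If $q\geq2$, the sibling of a single interval contains at least two points of the tuple. It then contains a pair, namely the halves of a smallest dyadic subinterval with at least two points. So a single interval is determined by its length and by a choice of one of the pairs. If $q=1$, the only box is $[2^h]$. In either case, there are $O(k^c/(\ell_1\cdots\ell_c))$ boxes whose pairs consist of intervals of lengths $\ell_1,\dots,\ell_c$ and whose single intervals have lengths $\ell'_1,\dots,\ell'_u$. All these lengths are powers of two less than $2k$. Summing over them gives
\[
\sum\frac{k^c}{\ell_1\cdots\ell_c}\Bigl(\sum_i\ell_i+\sum_j\ell'_j\Bigr)=
\begin{cases}
O(k^c\log k)&\text{if }u=0,\\
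O\bigl(k^{c+1}(\log k)^{u-1}\bigr)&\text{if }u\geq1.
\end{cases}
\]
Multiply by $k^w$ and use $2w+2c+u\leq2m$. If $u=0$, then $w+c\leq m$. If $u\in\{1,2\}$, then $w+c+1\leq m$. If $u\geq3$, then $w+c+1\leq m-1$. In each case the total is $O(k^m\log k)$.
\end{proof}

\begin{proposition}\label{prop:critical}
If $K=0$, then $\rmR(T^{(k)}_\calA)=O(k^m\log k)$. If $K=L=0$, then $\rmR(T^{(k)}_\calA)=O(k^m)$.
\end{proposition}

\begin{proof}
If $m=0$, then $J=K=0$. So $\calA$ is a product of copies of $\bbC$, and the rank is bounded. Assume $m\geq1$, and let $\lambda\in\calP^*$ be the pullback of a linear form on $\calA$. It suffices to bound $\rmR(T^{(k)}_\lambda)$. By hypothesis, $\lambda$ vanishes on $K_\calP=\sum_iC_\calP^iJ_\calP C_\calP^{m-i}$.

Let $V\subseteq\calP$ be spanned by the arrows that are not loops and by the commutators of two loops at a common vertex. An arrow that is not a loop is a commutator of itself with a trivial path, so $V\subseteq C_\calP$. The quotient of $\calP$ by the ideal generated by $V$ is commutative, so this ideal equals $C_\calP$. Since $V$ is stable under multiplication by trivial paths, we obtain
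\begin{equation}\label{eq:generation}
C_\calP=V+J_\calP C_\calP+C_\calP J_\calP,\qquad\text{and hence}\qquad C_\calP^m\subseteq V^m+K_\calP.
\end{equation}
The space $V^m$ is homogeneous of weight $2m$, and $K_\calP$ lies in weights greater than $2m$.

Let $\lambda_1$ agree with $\lambda$ on the paths of weight $2m$ and vanish on all other paths. Then $\lambda_1=\lambda$ on $V^m$, and both forms vanish on $K_\calP$. By \eqref{eq:generation}, the form $\lambda-\lambda_1$ descends to the algebra $\calP/C_\calP^m$. The $m$-th power of the commutator ideal of this algebra is zero. Proposition~\ref{prop:upper} therefore gives
\[
\rmR(T^{(k)}_{\lambda-\lambda_1})=O(k^m).
\]
Lemma~\ref{lem:path}(2) gives $\rmR(T^{(k)}_{\lambda_1})=O(k^m\log k)$. This proves the first assertion.

If also $L=0$, let $\lambda_1$ instead agree with $\lambda$ on the paths of length $m$ that contain no loop, and vanish on all other paths. It again vanishes on $K_\calP$. Consider a product of $m$ spanning elements of $V$. If all of them are arrows, then $\lambda$ and $\lambda_1$ agree on the product. If one of them is a commutator of loops, then $\lambda_1$ vanishes on the product by definition, and $\lambda$ vanishes on it because its image in $\calA$ lies in $L$. So $\lambda-\lambda_1$ again vanishes on $C_\calP^m$. We conclude as before, using Lemma~\ref{lem:path}(1).
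\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
The upper bounds are Proposition~\ref{prop:upper} in case (1) and Proposition~\ref{prop:critical} in cases (2) and (3). The lower bound in case (3) is Proposition~\ref{prop:flattening}.

In case (1), there are monomials $w,w'$ of total degree $m$ and a form $\lambda$ such that $\mu(a)=\lambda(waw')$ does not vanish on $J$. Lemma~\ref{lem:reduction} and Proposition~\ref{prop:linear} give $\rmR(T^{(k)}_\calA)\geq N^m(N-1)$ with $N=\Theta(k)$.

In case (2), there are monomials $w,w'$ of total degree $m-1$ and a form $\lambda$ such that $\mu(a)=\lambda(waw')$ does not vanish on $[J,J]$. Since $w(JC+CJ)w'\subseteq K=0$, the form $\mu$ vanishes on $JC+CJ$. Lemma~\ref{lem:reduction} and Proposition~\ref{prop:log}, with $r=N^{m-1}$, give $\rmR(T^{(k)}_\calA)=\Omega(k^m\log k)$.
\end{proof}

\section{Examples}

We evaluate the invariants for some standard families. The first two examples show that each case of Theorem~\ref{thm:rank} occurs for every $m\geq1$.

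\begin{example}
Let $\calA$ consist of the upper triangular $(m+1)\times(m+1)$ matrices over a commutative algebra $\calR$. Then $C$ is the ideal of strictly upper triangular matrices, and $C^m$ is the upper right corner. If $\calR=\bbC$, then $J=C$, so $K=L=0$. If $\calR$ has a nonzero nilpotent element, then $JC^m\neq0$.
\end{example}

\begin{example}
In the exterior algebra on $s\geq2$ generators, $[J,J]$ generates the ideal $C=J^2$. Thus $m=\lfloor s/2\rfloor$, $K=J^{2m+1}$ and $L\neq0$. The same value of $m$ and the same case of Theorem~\ref{thm:rank} occur for the free algebra on at least two letters modulo the words of length greater than $s$. Indeed, there $C\subseteq J^2$, the element $[x,y]^m$ is nonzero for distinct letters $x,y$, and $x[x,y]^m$ is nonzero exactly when $s$ is odd.
\end{example}

\begin{example}
Let $\calA$ be an algebra of block upper triangular matrices. Suppose the largest diagonal blocks have size $n$ and there are $t$ of them. Then $\calB$ is the algebra of upper triangular $t\times t$ matrices, and $I_0$ is its radical. Theorem~\ref{thm:border} gives $\uR(T^{(k)}_\calA)=\Theta(k^{t-1}n^k)$, whatever the number and position of the smaller blocks.
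\end{example}

The table lists the resulting orders of growth in the polynomial case, for $m\geq1$.

\medskip
\begin{center}
\begin{tabular}{lcc}
\toprule
Algebra & Border rank & Rank\\
\midrule
commutative, with $J\neq0$ & $1$ & $k$\\
upper triangular of size $m+1$ over $\bbC$ & $k^m$ & $k^m$\\
exterior algebra on $2m$ generators & $k^m$ & $k^m\log k$\\
exterior algebra on $2m+1$ generators & $k^m$ & $k^{m+1}$\\
upper triangular of size $m+1$ over $\bbC[t]/(t^2)$ & $k^m$ & $k^{m+1}$\\
\bottomrule
\end{tabular}
\end{center}

\end{document}
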